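\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\mn}{\medskip\noindent}
\newcommand{\bn}{\bigskip\noindent}
\newcommand{\eop}{\hfill$\square$}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{\bf A Short Classification of Commutator Representations of the
$3D$- and $4D_\pm$-Calculi on $SU_q(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give short proofs of two theorems of K.~Schm\"udgen on $SU_q(2)$: the
classification of the admissible commutator representations of the
$3D$-calculus, and the triviality of all commutator representations of the
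$3D$- and $4D_\pm$-calculi with bounded commutators. The same method classifies
the admissible commutator representations of the $4D_\pm$-calculi. Contrary to
a third assertion of his paper, these need not factor through a
$3$-dimensional quotient, and they can be faithful.
\end{abstract}
Subj. Class.: Quantum groups, Noncommutative geometry

\bn
{\bf 1. Introduction}

\mn
In Connes' noncommutative geometry [2] a differential is a commutator with a
Hilbert space operator. In Woronowicz' theory [9,10] it is an element of a
covariant bimodule. Schm\"udgen [6] compared the two notions for the
$3D$-calculus and the $4D_\pm$-calculi on $SU_q(2)$, asking for all pairs
$(\pi,F)$ which realize $\dd x$ as $[{\rm i}F,\pi(x)]$. His Theorem~1 answers
this for the $3D$-calculus under a domain condition called admissibility. His
Theorem~3 excludes non-zero bounded realizations, and hence spectral triples,
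for all three calculi.

We reprove both theorems in full. In [6] the classification starts from six
operator identities, one for each generator of the right ideal of the calculus.
Sufficiency is a direct verification of these identities, omitted there. For
necessity, $F$ is shown to be a tridiagonal operator matrix and a system of
recurrences for its entries is solved. None of these steps is needed here. The
operators representing the invariant $1$-forms commute with the generators up to
scalars, so they are diagonal. From them we write down an operator having the
same commutators as $F$, and subtract it. One computation with $2\times2$
matrices gives both directions. Theorem~3 follows from the unitarity of the
fundamental matrix, without any representation theory.

Theorem~2 of [6] asserts that each admissible commutator representation of the
$4D_\pm$-calculus factors through a certain $3$-dimensional quotient. This is
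false, and we give a diagonal operator as a counterexample. Our Theorem~2
replaces it by a complete classification, which shows exactly when the
factorization holds.

Several ingredients have precedents. Remark~3 of [6] suggests, without a proof,
that one could work from the commutation relations. Versions of our formulas
(\ref{F3}) and (\ref{key}) appear in Theorem~4 of [6] as consequences of the
classification; we obtain them first. Passing to $1$-forms which commute with
the algebra up to automorphisms, and making $\dd$ inner, is an idea of Dimakis,
Madore and M\"uller-Hoissen [3,4]. A related decoupling is used for cross
product algebras in [8]. \'Ca\'ci\'c [1, Section~4] extended the $3D$ case of
Theorem~3 to quantum principal $U(1)$-bundles. To our recollection his proof is
also a contraction argument, and we claim no novelty for that case. Faithful
commutator representations, with no admissibility requirement, are constructed
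for compact quantum groups in [7].

Sections 2 and 3 contain the definitions. The theorems are stated in Section~4,
illustrated in Section~5 and proved in Section~6. The only facts quoted in
those proofs are the standard presentations of the calculi and of the
$\ast$-representations, all written out in Section~3. Throughout, $0<q<1$ and
\[
\lambda:=q-q^{-1},\qquad \kappa:=q^{-1}\lambda^2,\qquad
\lambda_n:=(1-q^{2n})^{1/2}.
\]

\bn
{\bf 2. Commutator representations and bimodule maps}

\mn
A {\it first order differential $\ast$-calculus} over a unital $\ast$-algebra
$\A$ is a bimodule $\Gamma$ with a derivation $\dd:\A\to\Gamma$ whose image
generates $\Gamma$, and with an involution such that
$(x\,\dd y\,z)^\ast=z^\ast\dd(y^\ast)x^\ast$.

Let $\pi$ be a $\ast$-representation of $\A$ by bounded operators on a Hilbert
space $\K$; we write $x$ for $\pi(x)$. For a dense $\A$-invariant subspace $\V$,
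let $\Ll=\Ll(\V)$ be the space of linear maps $X:\V\to\K$ with
$\V\subseteq\D(X^\ast)$, and put $X^+:=X^\ast|_\V$. Then $\Ll$ is an
$\A$-bimodule and $(xXy)^+=y^\ast X^+x^\ast$. We compute in this bimodule, so
two unbounded operators are never multiplied.

Let $F$ be a symmetric operator with $\V\subseteq\D(F)$. The pair $(\pi,F)$ is a
{\it commutator representation} of $\Gamma$ if there is a bimodule map
$\rho:\Gamma\to\Ll$ with $\rho(\dd x)=[F,x]$ for all $x\in\A$. It is
{\it faithful} if $\rho$ is injective. The map $\rho$ is unique, and
$[F,x]^+=-[F,x^\ast]$ gives
\begin{equation}\label{star}
\rho(\omega^\ast)=-\rho(\omega)^+ .
\end{equation}
Thus ${\rm i}\rho$ is the homomorphism of $\ast$-calculi considered in [6].

The choice of domain is immaterial. In [6] one may use any dense subspace of
the invariant space $\V_{\max}=\{\xi:\A\xi\subseteq\D(F)\}$. Each element of
$\Ll(\V_{\max})$ is closable. So if it is zero, or bounded, on one dense
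subspace, it is so on all of $\V_{\max}$.

\mn
{\bf Lemma 1.} {\it Let $\Gamma$ be a free left module with basis
$(\omega_j)$. For $g$ in a set of algebra generators of $\A$, write
$\omega_jg=\sum_k g_{jk}\omega_k$ and $\dd g=\sum_k g_k\omega_k$. Then $(\pi,F)$
is a commutator representation if and only if there are $\Omega_j\in\Ll$ with
$\Omega_jg=\sum_k g_{jk}\Omega_k$ and $[F,g]=\sum_k g_k\Omega_k$ for these $g$.
In that case $\Omega_j=\rho(\omega_j)$.}

\mn
{\bf Proof.} The first equations say that the left module map
$\rho:\omega_j\mapsto\Omega_j$ is a bimodule map. The second ones say that the
derivations $\rho\circ\dd$ and $[F,\cdot\,]$ agree on generators.\eop

\bn
{\bf 3. Preliminaries on $SU_q(2)$ and its calculi}

\mn
From here on $\A=\mathcal{O}(SU_q(2))$. Its generators $a,b,c,d$ satisfy
\begin{gather*}
ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\\
ad-qbc=da-q^{-1}bc=1,\qquad a^\ast=d,\quad b^\ast=-qc.
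\end{gather*}
In particular $ad-da=\lambda bc$, and the matrix
\[
u:=\mat abcd
\]
is unitary. Expressions such as $Xu$, $[X,u]$ and $\dd u$ are read entrywise.

\mn
{\bf 3.1. Star representations and admissible domains}

\mn
Up to unitary equivalence, every $\ast$-representation of $\A$ has the
following form (see [5], Proposition~4.19). The space is $\K=\G\oplus\Hh$, where
$\Hh=\bigoplus_{n\ge0}\Hh_n$ is a sum of copies of a Hilbert space $\Hh_0$.
Write $\eta_n$ for the copy in $\Hh_n$ of $\eta\in\Hh_0$, with $\eta_{-1}=0$.
There are unitaries $v$ on $\G$ and $w$ on $\Hh_0$ such that
\begin{equation}\label{model}
\begin{gathered}
a=v,\quad d=v^\ast,\quad b=c=0\quad\mbox{on }\G,\\
a\eta_n=\lambda_n\eta_{n-1},\qquad d\eta_n=\lambda_{n+1}\eta_{n+1},\\
c\eta_n=q^n(w\eta)_n,\qquad b\eta_n=-q^{n+1}(w^\ast\eta)_n .
\end{gathered}
\end{equation}
Thus $\ker c=\G$, $\ker a=\Hh_0$, and the ranges of $b$ and $c$ lie in $\Hh$.

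An {\it admissible domain} is a space
\[
\V=\E\oplus{\rm Lin}\{\eta_n:\eta\in\D_0,\ n\ge0\},
\]
where $\E\subseteq\G$ and $\D_0\subseteq\Hh_0$ are dense subspaces with
$v\E=\E$ and $w\D_0=\D_0$. It is $\A$-invariant. As in [6], a pair $(\pi,F)$ is
{\it admissible} if some admissible domain is a core for $F$.

For non-zero reals $\alpha,\beta$, we say that an element $X$ of $\Ll$ or of
$\Gamma$ has {\it type} $(\alpha,\beta)$ if
\begin{equation}\label{type}
aX=\alpha Xa,\qquad Xd=\alpha\,dX,\qquad cX=\beta Xc,\qquad Xb=\beta\,bX .
\end{equation}
If $X\in\Ll$ has type $(\alpha,\beta)$, then so has $X^+$, while $bX$ and $cX$
have type $(q\alpha,\beta)$. Type $(1,1)$ means that $X$ commutes with $\A$.

\mn
{\bf 3.2. The $3D$-calculus}

\mn
This calculus ([9]; [5], Subsection~14.1.3) is the free left module on forms
$\omega_0,\omega_2$ of type $(q,q)$ and $\omega_1$ of type $(q^2,q^2)$, with
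\begin{equation}\label{d3}
\dd u=u\mat{\omega_1}{\omega_0}{\omega_2}{-q^2\omega_1}.
\end{equation}

\mn
{\bf 3.3. The $4D_\pm$-calculus}

\mn
Let $\epsilon=\pm1$ be the sign of the calculus $\Gamma_\pm$ ([10]; [5],
Subsection~14.2.4). In the normalization of [6], $\Gamma_\pm$ is the free left
module on $\omega_1,\dots,\omega_4$, with
\begin{equation}\label{rel4}
\begin{aligned}
\omega_1u&=\epsilon u\mat{q\omega_1+\kappa\omega_4}{\omega_2}{\omega_3}{q^{-1}\omega_1},
&\omega_2u&=\epsilon u\mat{\omega_2}{0}{\kappa\omega_4}{\omega_2},\\
\omega_3u&=\epsilon u\mat{\omega_3}{\kappa\omega_4}{0}{\omega_3},
&\omega_4u&=\epsilon u\mat{q^{-1}\omega_4}{0}{0}{q\omega_4},
\end{aligned}
\end{equation}
and
\begin{equation}\label{d4}
\dd x=[\omega_1+\omega_4,x],\qquad
\omega_1^\ast=-\omega_1,\quad\omega_2^\ast=-\omega_3,\quad\omega_4^\ast=-\omega_4 .
\end{equation}
The $3$-dimensional quotient introduced in [6] is
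$\Gamma_{\pm,3}=\Gamma_\pm/\A\omega_4$.

\bn
{\bf 4. Main results}

\mn
In Theorems 1 and 2, $\pi$ is given by (\ref{model}), $\V$ is an admissible
domain, and $F$ is a symmetric operator with core $\V$. Up to unitary
equivalence this covers all admissible pairs. Each of the formulas for $F$
below defines a symmetric operator on $\V$, so all the listed data occur.

\mn
{\bf Theorem 1.} {\it The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $(\pi,F)$ is a commutator representation of the $3D$-calculus.
\item[\rm(ii)] On $\V$ we have
\begin{equation}\label{F3}
F=Ta+T^+d+P+C,
\end{equation}
where $T\in\Ll$ has type $(1,q)$ and vanishes on $\E$, and $P,C\in\Ll$ are
symmetric of types $(q^2,q^2)$ and $(1,1)$.
\item[\rm(iii)] There are an operator $T_0:\D_0\to\Hh_0$ with
$\D_0\subseteq\D(T_0^\ast)$ and symmetric operators $R:\D_0\to\Hh_0$ and
$Q:\E\to\G$ such that
\begin{gather*}
wT_0w^\ast=qT_0,\\
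w^2Rw^{\ast2}+q^2R=(1+q^2)wRw^\ast,\\
v^2Qv^{\ast2}+q^2Q=(1+q^2)vQv^\ast,
\end{gather*}
$F=Q$ on $\E$, and for $\eta\in\D_0$, $n\ge0$,
\[
F\eta_n=\lambda_n(T_0\eta)_{n-1}+(w^nRw^{\ast n}\eta)_n
+\lambda_{n+1}(T_0^\ast\eta)_{n+1}.
\]
\end{enumerate}}

The equivalence of (i) and (iii) is Theorem~1 of [6]. The next statement
corrects Theorem~2 of [6], which amounts to the claim that $N$ is always zero.

\mn
{\bf Theorem 2.} {\it The pair $(\pi,F)$ is a commutator representation of the
$4D_\pm$-calculus if and only if, on $\V$,
\begin{equation}\label{F4}
F=N+Ta+dT^++P+C,
\end{equation}
where $N,T,P,C\in\Ll$ have the respective types
\[
(\epsilon q^{-1},\epsilon q),\qquad(\epsilon q^{-1},\epsilon),\qquad
(\epsilon q^{-1},\epsilon q^{-1}),\qquad(1,1),
\]
$N,P,C$ are symmetric, and $N,T$ vanish on $\E$. In this case
$\rho(\omega_4)=-qbcN$. Hence $\rho$ factors through $\Gamma_{\pm,3}$ if and only
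if $N=0$.}

\medskip
The last statement is Theorem~3 of [6]. It does not assume admissibility.

\mn
{\bf Theorem 3.} {\it Let $(\pi,F)$ be any commutator representation of the
$3D$-calculus or of the $4D_\pm$-calculus. If $[F,x]$ is bounded for every
$x\in\A$, then $[F,x]=0$ for every $x\in\A$.}

\bn
{\bf 5. Examples of commutator representations}

\mn
Take $\G=\{0\}$ and $\Hh_0=\ell^2(\mathbb{Z})$, let $w$ be the backward shift,
and let $\D_0$ consist of the finitely supported sequences. Then $\V$ is spanned
by an orthonormal basis $e_{nk}$, $n\ge0$, $k\in\mathbb{Z}$, with
$ae_{nk}=\lambda_ne_{n-1,k}$ and $ce_{nk}=q^ne_{n,k-1}$. This representation of
$\A$ is faithful [9]. The symmetric operator
\[
X_{\alpha,\beta}\,e_{nk}:=\alpha^n\beta^ke_{nk}
\]
has type $(\alpha,\beta)$ and maps $\V$ onto $\V$.

\mn
{\bf Example 1.} Let $F$ be the self-adjoint diagonal operator
\[
Fe_{nk}=(\epsilon q)^{k-n}e_{nk}.
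\]
This is (\ref{F4}) with $N=X_{\epsilon/q,\epsilon q}$ and $T=P=C=0$. So
$(\pi,F)$ is an admissible commutator representation of $\Gamma_\pm$ which does
not factor through $\Gamma_{\pm,3}$.

The step that fails in Section~7 of [6] is the claim, based on an omitted
computation, that the diagonal blocks $R_n$ of $F$ satisfy
$R_n=wR_{n-1}w^\ast$ in the $4D_\pm$ case. In this example
$wR_{n-1}w^\ast=q^2R_n$.

\mn
{\bf Remark 1.} Example~1 can also be checked without (\ref{rel4}). In Sweedler
notation, $Fx=\chi(x_{(1)})x_{(2)}F$, where $\chi$ is the character with
$\chi(u)=\epsilon\,{\rm diag}(q,q^{-1})$. With $S$ the antipode and
$\varepsilon$ the counit, this gives
\[
S(x_{(1)})[F,x_{(2)}]=(\chi-\varepsilon)(x_{(2)})\,S(x_{(1)})x_{(3)}\,F .
\]
The functional $\chi-\varepsilon$ belongs to the quantum tangent space of
$\Gamma_\pm$ (it is called $X_1$ in [6]), so it annihilates the right ideal of
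the calculus. By bicovariance this ideal is invariant under
$x\mapsto x_{(2)}\otimes S(x_{(1)})x_{(3)}$, see [10]. Hence the displayed
expression vanishes on the ideal, and $\rho$ exists. For $x=a+\epsilon qd$ the
form $S(x_{(1)})\dd x_{(2)}$ is zero in $\Gamma_{\pm,3}$, whereas the expression
equals $(1-q^2)(q-\epsilon q^{-2})bcF\ne0$.

\mn
{\bf Example 2.} Consider the four operators (\ref{F4}) whose only non-zero
datum is, in turn, $P=X$, $T=X$, $T={\rm i}X$ and $N=X$. Here $X$ is each time
the operator $X_{\alpha,\beta}$ of the required type. Their direct sum gives a
faithful admissible commutator representation of $\Gamma_\pm$. Indeed, suppose
that all four maps $\rho$ annihilate $\sum_jx_j\omega_j$. By the formulas
(\ref{sol}) below, the first gives $x_1=0$, the next two then give $x_2=x_3=0$,
and the last gives $x_4=0$.

\bn
{\bf 6. Proofs of Theorems 1, 2 and 3}

\mn
We first describe the operators of a given type on an admissible domain.

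\mn
{\bf Lemma 2.} {\it An operator $X\in\Ll$ has type $(\alpha,\beta)$ if and only
if there are operators $X_\G:\E\to\G$ and $X_0:\D_0\to\Hh_0$ with
\[
X|_\E=X_\G,\quad X\eta_n=\alpha^n(X_0\eta)_n,\quad
vX_\G v^\ast=\alpha X_\G,\quad wX_0w^\ast=\beta X_0 .
\]
If such an $X$ vanishes on $\E$, then $X=bY=cZ$ for some $Y,Z\in\Ll$ of type
$(\alpha/q,\beta)$ which vanish on $\E$.}

\mn
{\bf Proof.} By (\ref{type}), $X$ maps $\E$ into $\ker c=\G$ and $\D_0$ into
$\ker a=\Hh_0$. Call these restrictions $X_\G$ and $X_0$. The formula for
$X\eta_n$ follows from $Xd^n=\alpha^nd^nX$, since
$d^n\eta_0=\lambda_1\cdots\lambda_n\eta_n$. The last two equations are
$aX=\alpha Xa$ on $\E$ and $cX=\beta Xc$ on $\D_0$. The converse is read off
from (\ref{model}). For the final claim take $Y_0=-q^{-1}wX_0$ and
$Z_0=w^\ast X_0$.\eop

\medskip
An operator of this diagonal form lies in $\Ll$ exactly when
$\E\subseteq\D(X_\G^\ast)$ and $\D_0\subseteq\D(X_0^\ast)$, and its adjoint is
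computed blockwise.

\mn
{\bf Proof of Theorem 1.} (ii)$\Rightarrow$(i). Let $T$ and $P$ be as in (ii).
Moving $T$ and $T^+$ to the right by (\ref{type}), we get
\begin{align*}
[Ta,u]&=\mat{0}{qab-ba}{q^{-1}ac-ca}{ad-da}T=\lambda\mat{0}{ab}{0}{cb}T,\\
[T^+d,u]&=\mat{da-ad}{qdb-bd}{q^{-1}dc-cd}{0}T^+=-\lambda\mat{bc}{0}{dc}{0}T^+ .
\end{align*}
Also $Pu=u\,{\rm diag}(q^{-2}P,q^2P)$. Therefore
\begin{equation}\label{key}
[Ta+T^+d+P,\,u]=u\mat{(q^{-2}-1)P}{\lambda bT}{-\lambda cT^+}{(q^2-1)P}.
\end{equation}
The right side has the shape (\ref{d3}), and $bT$ and $cT^+$ have type $(q,q)$.
Since $[C,u]=0$, Lemma~1 gives (i).

\smallskip
(i)$\Rightarrow$(ii). The operators $\Omega_j=\rho(\omega_j)$ have the same types
as the $\omega_j$, and (\ref{d3}) gives
\[
\mat{\Omega_1}{\Omega_0}{\Omega_2}{-q^2\Omega_1}=u^\ast[F,u]=u^\ast Fu-\mat F00F .
\]
This matrix is symmetric, so $\Omega_1^+=\Omega_1$ and $\Omega_2=\Omega_0^+$. Its
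entry $\Omega_0=dFb-q^{-1}bFd$ maps $\E$ into the range of $b$, hence into $\Hh$.
By Lemma~2 it also maps $\E$ into $\G$. So $\Omega_0$ vanishes on $\E$, and
Lemma~2 gives $\Omega_0=\lambda bT$ with $T$ as in (ii). Then
$\Omega_2=-q\lambda T^+c=-\lambda cT^+$. Put $P=(q^{-2}-1)^{-1}\Omega_1$. By
(\ref{key}), the symmetric operator $C=F-Ta-T^+d-P$ commutes with $a,b,c,d$.

\smallskip
(ii)$\Leftrightarrow$(iii). Let $\tau$ be conjugation by $w$ on the real vector
space of symmetric operators with domain $\D_0$. The condition on $R$ reads
$(\tau-q^2)(\tau-1)R=0$. As $q^2\ne1$, it holds exactly when $R=P_0+C_0$ with
$\tau P_0=q^2P_0$ and $\tau C_0=C_0$, and then $w^nRw^{\ast n}=q^{2n}P_0+C_0$.
In the same way, the condition on $Q$ means that $Q=P_\G+C_\G$ with symmetric
summands satisfying $vP_\G v^\ast=q^2P_\G$ and $vC_\G v^\ast=C_\G$. So (iii) is
(ii) written out by means of Lemma~2.\eop

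\bn
{\bf Proof of Theorem 2.} Call $s=(\Omega_1,\dots,\Omega_4)\in\Ll^4$ a
{\it solution} if it satisfies (\ref{rel4}). Solutions correspond to bimodule
maps $\sigma:\Gamma_\pm\to\Ll$ and form a vector space. If $\sigma$ is a bimodule
map, so is $\omega\mapsto-\sigma(\omega^\ast)^+$. Hence
$s^+:=(\Omega_1^+,\Omega_3^+,\Omega_2^+,\Omega_4^+)$ is a solution whenever $s$
is. By (\ref{d4}), $(\pi,F)$ is a commutator representation exactly when
$F-\Omega_1-\Omega_4$ commutes with $\A$ for some solution, and then
$\Omega_j=\rho(\omega_j)$.

Let $P,T,N$ be as in the theorem. We claim that
\begin{equation}\label{sol}
\begin{gathered}
s_P=(P,0,0,0),\qquad s_T=(Ta,\ \epsilon\lambda bT,\ 0,\ 0),\\
s_N=(adN,\ \lambda dbN,\ -\lambda acN,\ -qbcN)
\end{gathered}
\end{equation}
are solutions. For $s_P$ this restates the type of $P$. Put
$J={\rm diag}(q,q^{-1})$. For $s_T$, the second relation of (\ref{rel4}) holds
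because $bT$ has type $(\epsilon,\epsilon)$, and the first because
\[
Ta\,u-\epsilon uJ\,Ta=T\mat{0}{ab-q^{-1}ba}{ac-qca}{ad-da}
=\lambda\mat{0}{ab}{0}{cb}T .
\]
For $s_N$ we have $Nu=\epsilon JuN$. So the four relations reduce to the
following identities in $\A$:
\begin{gather*}
ad\,Ju-uJ\,ad=\lambda\mat{-qabc}{adb}{-adc}{cdb}
=\lambda u\mat{-\lambda bc}{db}{-ac}{0},\\
db\,Ju-u\,db=-\lambda\mat b0d0 bc,\qquad
ac\,Ju-u\,ac=\lambda\mat 0a0c bc,\\
bc\,Ju=uJ^{-1}bc .
\end{gather*}
Each entry follows from the $q$-commutation rules and $ad-da=\lambda bc$. This
proves the claim. Since $ad-qbc=1$, the solution $s_N+s_T+s_T^++s_P$ has
$\Omega_1+\Omega_4=N+Ta+dT^++P$ and $\Omega_4=-qbcN$. Hence (\ref{F4}) is
sufficient, and $\rho(\omega_4)$ is as stated. It vanishes only for $N=0$,
because $bc$ is injective on $\Hh$.

Conversely, let $(\pi,F)$ be a commutator representation, with solution
$s=(\Omega_j)$. By (\ref{star}), $s^+=s$. The operator $\Omega_4$ has type
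$(\epsilon q,\epsilon q)$. For $\xi\in\E$, the relation for $\Omega_2c$ gives
\[
\kappa\,d\Omega_4\xi=-c\Omega_2\xi\in\G\cap\Hh=\{0\},
\]
so $\Omega_4$ vanishes on $\E$. Applying Lemma~2 twice, we write
$\Omega_4=-qbcN$ with $N$ of type $(\epsilon q^{-1},\epsilon q)$ vanishing on
$\E$. This $N$ is symmetric, since $N_0=q^{-2}(\Omega_4)_0$. It commutes with
$ad$, $db$, $ac$ and $bc$, and $(db)^\ast=-ac$, so $s_N^+=s_N$.

Now $s-s_N=(\Omega_1',\Omega_2',(\Omega_2')^+,0)$ is a solution, so $\Omega_2'$
has type $(\epsilon,\epsilon)$. For $\xi\in\E$, the relation for $\Omega_1'b$
gives
\[
a\Omega_2'\xi=-q^{-1}b\Omega_1'\xi\in\G\cap\Hh=\{0\}.
\]
By Lemma~2, $\Omega_2'=\epsilon\lambda bT$ with $T$ as in the theorem. The
solution $s-s_N-s_T-s_T^+$ then has the form $(P,0,0,0)$ with $P$ symmetric, and
(\ref{rel4}) says that $P$ has type $(\epsilon q^{-1},\epsilon q^{-1})$. With
$C=F-\Omega_1-\Omega_4$ we obtain (\ref{F4}).\eop

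\bn
{\bf Proof of Theorem 3.} Each $\Omega_j=\rho(\omega_j)$ is a finite sum of
operators $x[F,y]z$. So it extends to a bounded operator on $\K$, and the
commutation relations persist by continuity. As $u$ is unitary on
$\K\oplus\K$, every entry of $u^\ast\Omega_ju$ has norm at most $\|\Omega_j\|$.

For the $3D$-calculus the upper left entry is $q^{-1}\Omega_j$ if $j=0,2$, and
$q^{-2}\Omega_j$ if $j=1$. Since $q<1$, all $\Omega_j$ vanish.

For the $4D_\pm$-calculus we have
\[
u^\ast\Omega_1u=\epsilon\mat{q\Omega_1+\kappa\Omega_4}{\Omega_2}{\Omega_3}{q^{-1}\Omega_1}.
\]
The lower right entry forces $\Omega_1=0$. Then the whole matrix is zero, so
$\Omega_2=\Omega_3=\Omega_4=0$. In both cases $\rho=0$.\eop

\end{document}
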